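# The long tail of irreversibility: Virialised triples do not follow a power law in numerical precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on the gravitational three-body problem find that the fraction of triples that cannot be traced back to their initial conditions falls as a power of the numerical precision $\epsilon$. We prove that this cannot continue for the ensemble of virialised equal-mass triples. For all small $\epsilon$, the fraction that dissolve and are irreversible is at least $(\ln 1/\epsilon)^{-7}$, which eventually exceeds every power of $\epsilon$. In a window of large angular momentum $J$, a power law with bounded prefactor must have an index that is exponentially small in $J^3$. The proof concerns Newton's equations in three dimensions and assumes neither ergodicity nor random phases.

---

In November 1758 Clairaut announced that Halley's comet would reach perihelion in the middle of the following April. It came a month earlier. A small change in the energy of a weakly bound body makes a large change in its time of return, and that time decides the next change in energy. Here we follow this mechanism in a triple star.

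Portegies Zwart and Boekholt [1] integrated triples until they dissolved and then ran them backward. The fraction that failed to return was fitted by $f_{\rm irr}\propto\epsilon^\alpha$, with $\alpha\simeq0.036$ at zero angular momentum and $\alpha\simeq0.016$ for virialised triples. The law first appeared in [2]. The most extensive measurement [3] reaches $\epsilon=10^{-90}$ and finds indices from $0.033$ down to $0.0115$.

There is reason to doubt the extrapolation. Lau, Finn and Ott [4] gave evidence that the analogous index vanishes in non-hyperbolic scattering. Rigorous results on three bodies address other questions. There are horseshoes in the planar problem when the masses are not all equal [5]. Restricted problems have chaotic sets of maximal dimension for certain parameters [6, 7], and worst-case prediction is computationally hard at extreme mass ratios [8]. None of these gives a logarithmic lower bound on the probability of irreversibility, and none treats three equal masses.

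We obtain such a bound by deriving the Kepler map [9, 10] from Newton's equations, with errors small enough to iterate it exponentially many times. Urminsky and Heggie [11] used a map of this kind to relate lifetimes to Lyapunov times. Our tools are Neishtadt's averaging [12], continuation to complex time [13, 14], and Dolgopyat's standard pairs as applied to standard maps in [15, 16]. The estimates we need are proved below.

## The irreversible fraction

We take three equal masses in Hénon units: the gravitational constant and total mass are 1, the energy is $-1/4$, and the centre of mass is at rest. Write $-U$ for the potential energy. A triple is virialised if $U=1/2$. Its state is then fixed by the directions $(\hat{\mathbf x},\hat{\mathbf v})\in S^5\times S^5$ of its mass-weighted Jacobi positions and velocities.

We allow any ensemble whose density on $S^5\times S^5$ is bounded below by a positive constant. This includes three bodies drawn from a Plummer sphere and rescaled, because the Plummer distribution function is bounded below near the origin of phase space. The virial sample of [3] was selected from that ensemble.

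A triple *dissolves* at time $T$ if $T$ is the earliest time after which two bodies remain bound while the third stays beyond 10 units and recedes with positive two-body energy. Its *amplification factor* $\mathcal A$ is the norm of the derivative of the flow from time $T$ back to time $0$. We call a triple *$\epsilon$-irreversible* if it dissolves and both of the following hold:

- $\mathcal A\ge1/\epsilon$, the criterion used in [2] to explain the power law.
- Some state within $\epsilon$ of the state at time $T$, evolved backward exactly, misses the initial positions by more than one unit.

Let $f_{\rm irr}(\epsilon)$ be the probability of this event. Stable triples do not count, and $f_{\rm irr}(\epsilon)\to0$ as $\epsilon\to0$.

**Theorem.** *Fix $\delta>0$ and put*
$$\sigma=\frac{3^{15/2}}{16}\Big(J-\frac{\sqrt3}{27}\Big)^3,\qquad n=e^{\sigma/2}.$$
*For all sufficiently large $J$, with probability at least $n^{-7}$ a triple has angular momentum in $[J,J+\delta]$, dissolves before time $n^8$, and is $e^{-n}$-irreversible.*

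**Corollary.** *(a) For all sufficiently small $\epsilon$,*
$$f_{\rm irr}(\epsilon)\ge(\ln1/\epsilon)^{-7}.\tag{1}$$
*Hence $f_{\rm irr}(\epsilon)/\epsilon^\alpha\to\infty$ for every $\alpha>0$.*

*(b) Let $J$ be large. If the irreversible fraction within the window $[J,J+\delta]$ is at most $C_0\epsilon^\alpha$ for all $\epsilon\le1$, then $\alpha\le(\ln C_0+7\sigma/2)\,e^{-\sigma/2}$.*

For (a), choose $J$ so that $n=\ln1/\epsilon$. For (b), take logarithms in $n^{-7}\le C_0e^{-\alpha n}$.

In what follows $J\to\infty$. The constants $c,C>0$, and those in $O$, $\lesssim$ and $\asymp$, are independent of $J$. The symbol $\tilde O$ also hides a fixed power of $J$, which is $n^{o(1)}$. We put $W=e^{-\sigma}=n^{-2}$.

## A binary and a distant third body

Let $\mathbf r$ be the separation of the binary and $\mathbf R$ the position of the third body relative to it. The binary has Delaunay pairs $(\Lambda,l)$ and $(G_1,g_1)$, semi-major axis $a$, eccentricity $e$ and energy $h(\Lambda)$. At $h=-1/4$ we have $\Lambda=\Lambda_0=\sqrt3/27$ and $h'=\omega=9\sqrt3/2$. The outer orbit has radial momentum $P$, angular momentum $G_2$, and reduced mass and coupling $\mu=k=2/9$.

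We use Jacobi's elimination of the nodes. Both $g_1$ and the angle $u$ of $\mathbf R$ are measured from a common nodal direction. Set
$$\lambda=l+g_1-u,\qquad z_1=\sqrt{\Lambda-G_1}\,e^{i(u-g_1)},\qquad z_2=\sqrt{G_1+G_2-J}\,e^{iu}.$$
These variables are canonical, since
$$\Lambda\,dl+G_1dg_1+G_2du=\Lambda\,d\lambda+\sum_j|z_j|^2d\arg z_j+J\,du.$$
Thus $\dot z_j=i\,\partial H/\partial\bar z_j$, where
$$H=h(\Lambda)+H_1+V,\qquad H_1=\frac{P^2}{2\mu}+\frac{G_2^2}{2\mu R^2}-\frac kR,\qquad G_2=J-\Lambda+z_1\bar z_1+z_2\bar z_2.$$
We often use $E=-1/4-h(\Lambda)$ in place of $\Lambda$, and write
$$G=J-\Lambda_0,\qquad q=G^2/(2\mu k),\qquad \nu=G_2/(\mu R^2).$$
For complex orbits $z_j$ and $\bar z_j$ are independent, and $|z|$ is the largest of their moduli.

For equal masses the odd multipoles vanish, so
$$V=R^{-3}v+O(R^{-5}),\qquad v=-\tfrac k8r^2(3\cos^2\psi-1),$$
where $\psi$ is the angle between $\mathbf r$ and $\mathbf R$. Let $\vartheta$ be the mutual inclination, and let $\tilde\lambda=\lambda+2e\sin l+O(e^2)$ be $\lambda$ with the true anomaly in place of $l$. Then
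$$\cos\psi=\cos\tilde\lambda-(1-\cos\vartheta)\sin(\tilde\lambda+u)\sin u,\qquad 1-\cos\vartheta=\frac{|z_2|^2(2J+|z_2|^2)}{2G_1G_2}.$$
Also $e\exp(il)=(2/\Lambda)^{1/2}z_1e^{i\lambda}(1+O(|z_1|^2))$. Hence $R^3V$ is holomorphic and bounded, uniformly in $J$, for large $|R|$ and small $|\Lambda-\Lambda_0|$, $|\mathrm{Im}\,\lambda|$ and $|z|$. Expanding gives
$$v=-\frac{ka^2}{16}\big[1+3\cos2\lambda-2e\cos l-9e\cos(2\lambda-l)+3e\cos(2\lambda+l)\big]+O(|z|^2).$$
At $z=0$, with non-zero factors depending only on $\Lambda$,
$$\partial_\lambda v\propto\sin2\lambda,\qquad \partial_{\bar z_1}v\propto9e^{i\lambda}+2e^{-i\lambda}-3e^{-3i\lambda}.\tag{2}$$
The average of $v$ over $\lambda$ and the arguments of the $z_j$ is
$$-\frac{ka^2}{16}\big[1+\tfrac32e^2-3(1-\cos\vartheta)\big]+O(|z|^4).$$
Its coefficients $v_j$ of $|z_j|^2$ therefore satisfy $|v_1|\asymp|v_2|\asymp1$.

The Hamiltonian is invariant under $(\lambda,z_1)\mapsto(\lambda+\pi,-z_1)$ and under $z_2\mapsto-z_2$. We call these the *parities*. It is also invariant under the time reversal $\iota:(\lambda,P,z)\mapsto(-\lambda,-P,\bar z)$.

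For $R_0\ge q/2$, $1\le d\le2$ and a small constant $c_0$, let $\mathcal U_d$ be the complex domain
$$|\Lambda-\Lambda_0|,\ |\mathrm{Im}\,\lambda|,\ |z|<dc_0,\qquad |P|<dR_0^{-1/2},\qquad |R|>(1-d/4)R_0.$$
Angle brackets denote the mean over $\lambda$.

**Lemma 1.** *On $\mathcal U_1$ there is a real-analytic canonical map $\Phi$, commuting with the three symmetries, such that*
$$H\circ\Phi=h+H_1+\bar V+O\big(e^{-cR_0^{3/2}}|R|^{-3}\big),\qquad \bar V=\langle V\rangle+O\big(R_0^{-3/2}|R|^{-3}\big),$$
*with $\bar V$ independent of $\lambda$. It moves $\Lambda,\lambda,z,R/R_0$ and $PR_0^{1/2}$ by $O(|R|^{-3})$. For two values of $R_0$, the resulting $\Phi$ and $\bar V$ agree to the exponential accuracy of the smaller value.*

*Proof.* Use the norm $\|F\|=\sup|R^3F|$. Suppose the Hamiltonian is $h+H_1+\bar V_j+F_j$, starting from $\bar V_0=0$ and $F_0=V$. Solve $\{h,\chi\}=\langle F_j\rangle-F_j$ with $\langle\chi\rangle=0$, so that $\|\chi\|\lesssim\|F_j\|$. The time-one map of the flow $\phi^t$ of $\chi$ gives $\bar V_{j+1}=\bar V_j+\langle F_j\rangle$ and
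$$F_{j+1}=\int_0^1\big\{H_1+\bar V_j+tF_j+(1-t)\langle F_j\rangle,\ \chi\big\}\circ\phi^t\,dt.$$
Because $R_0\gtrsim J^2$, the vector field of $H_1$ is $O(R_0^{-3/2})$ in the scaled variables of the statement. If we reduce $d$ by $1/K$, Cauchy's estimates give
$$\|F_{j+1}\|\le C\big(KR_0^{-3/2}+K^2R_0^{-3}\big)\|F_j\|,$$
and the displacement is $O(K\|F_j\||R|^{-3})$.

Take one step with $K=2$, which gives $\|F_1\|\lesssim R_0^{-3/2}$. Then take $\lfloor K/2\rfloor$ steps with $K=cR_0^{3/2}$. Each of these halves $\|F_j\|$ and displaces points by much less than $1/K$. Summing proves the estimates. The generators respect the symmetries and do not depend on $R_0$; only their number does. This proves the remaining claims. ∎

We call the flow of $h+H_1+\bar V$ the *averaged flow*. It conserves $E$, and $\bar V$ is even in $z_1$ and in $z_2$.

**Comparison of flows.** Consider one approach or retreat of a real orbit with $R\le R_{\max}$ and $|E|R_{\max}\lesssim1$. In the time $\int R^{-3/2}dt$ it lasts $O(\ln R_{\max})$. In that time, the averaged equations for $(\ln R,P\sqrt R,\Lambda,z)$ have bounded first and second derivatives, while $\lambda$ and $t$ follow by quadrature. Gronwall's inequality therefore bounds the derivative of the flow by $R_{\max}^C$. It also bounds the $C^1$ distance between the exact and averaged flows by $R_{\max}^Ce^{-cR_0^{3/2}}$, when this is small.

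Unless stated otherwise, we use Lemma 1 with $R_0=R_1/2$, where $R_1=J^{2.1}$. Its remainder $e^{-cJ^{3.15}}$ is smaller than every power of $W$.

## One passage in complex time

The unperturbed parabola is
$$R^0=q(1+\tau^2),\qquad R^0P=G\tau,\qquad \varphi=2\arctan\tau,\qquad t'=\omega t=b(\tau+\tau^3/3),$$
with $b=\omega qG/k=3\sigma/2$. Along it $\lambda=\theta+s$, where $s=t'-\varphi$ and $\theta$ is constant. Let $S\asymp J^{3.15}$ be the positive value of $s$ at which $R^0=R_1$.

Write $t'=\sigma\sinh\xi$. Then $\tau=2\sinh(\xi/3)$ and $1+\tau^2=\cosh\xi/\cosh(\xi/3)$. The parabola is thus holomorphic in the $t'$-plane cut along $\pm i[\sigma,\infty)$. In the strip $|\mathrm{Im}\,t'|<\sigma$, let $D$ be the distance from $t'$ to $\{\pm i\sigma\}$. These formulas give
$$\rho:=|R^0|\asymp(JD)^{1/2}+D^{2/3},\qquad \rho^3\asymp mD^2,\qquad m:=(1+J^3/D)^{1/2}.\tag{3}$$
They also give $d\varphi/dt'=O(1/D)$ and $d\ln R^0/dt'=O(1/D)$, on discs of radius $cD$. For $\mathrm{Im}\,t'\ge-2$ we have $|e^{-i\varphi}|\asymp m$.

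It follows that $t'\mapsto s$ is injective, with derivative $1+o(1)$, on $|\mathrm{Im}\,t'|\le\sigma-\frac14\ln J$. There $|\mathrm{Im}\,\varphi|\le\frac32\ln J+O(1)$, so the image contains $|\mathrm{Im}\,s|\le y_*+1$, where
$$y_*=\sigma-2\ln J.$$
On a horizontal line $s=x+iy$ in this strip, $D\asymp D|_{x=0}+|x|\gtrsim\ln J$.

For an exact orbit we define $\tau=RP/G$ and write $\hat s=s(\tau)$.

**Lemma 2.** *Let $\mathrm{Re}\,\theta=O(1)$ and $|\mathrm{Im}\,\theta|\le y_*$. Start an orbit on $H=-1/4$ with*
$$\lambda=-S+O(1),\quad \mathrm{Im}\,\lambda=o(1),\quad R\sim R_1,\quad |E|+|z|=O(R_1^{-3}),\quad \hat s=\lambda-\theta+O(1/J).$$
*Then the orbit exists while $\lambda$ increases by $2S$. At the end, $R\sim R_1$, $P\sim(2\mu k/R_1)^{1/2}$, $E=O(J^{-2.4})$ and $|z|=o(1)$. If $\mathrm{Im}\,\theta=-y_*$, then at the end*
$$z_1=(c_*+o(1))J^{3/2}We^{i\theta},\qquad \bar z_1=o(|z_1|),\tag{4}$$
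*with a constant $c_*\ne0$.*

*Proof.* By complex conjugation we may assume $\mathrm{Im}\,\theta\le0$. Put $s=\lambda-\theta=x+iy$, and evaluate $\rho,D,m$ at $s$. Let $\Gamma=|z_1\bar z_1|+|z_2\bar z_2|$ and $L=J^{1/50}$, and let $1_+$ be the indicator of $x\ge0$. We assume $|z|\le c_0$, $|R/R^0-1|\le\frac12$ and
$$|E|+\Gamma\le L\rho^{-3}+1_+J^{-2.4},\qquad |\hat s-s|\le\kappa D,\qquad \kappa:=\frac{L^2}{JD}+1_+LJ^{-2.4}\rho.\tag{5}$$
We improve each bound by a factor $o(1)$, so that by continuity they hold throughout. Note that $\kappa=o(1)$, since $\rho\lesssim R_1$.

*The outer orbit.* Energy conservation and the equation for $RP$ read
$$G^2\tau^2+G_2^2=2\mu R\,[k+R(E-V)],\qquad G\dot\tau=k/R+2(E-V)-R\,\partial_RV.$$
Put $\eta=\rho(|E|+\Gamma)+\rho^{-2}\lesssim\kappa/L$. Since $G_2-G=O(|E|+\Gamma)$, the following hold with relative error $O(\eta)$:
$$R=q(1+\tau^2),\qquad \frac{dt'(\tau)}{dt}=\omega,\qquad \frac{d\varphi(\tau)}{dt}=\nu,\qquad \dot\lambda=\omega-\nu.$$
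Here $\nu=O(1/D)$ is small. Hence
$$d\hat s/d\lambda=1+O(\eta).\tag{6}$$
Integration gives $|\hat s-s|\lesssim LJ^{-1}\ln J+1_+J^{-2.4}\rho D=o(\kappa D)$. Therefore $R$ and $dt/d\lambda$ equal their unperturbed values with relative error $O(\kappa)$. The angle $\hat\varphi=\int\nu\,dt$, started at $\varphi(\tau)$, differs from the unperturbed $\varphi$ by
$$O\big(L^2/J+1_+LJ^{-2.4}\rho\big)=o(1).\tag{7}$$

*Eccentricity and inclination.* Put $Z_j=z_je^{-i\hat\varphi}$ and $\bar Z_j=\bar z_je^{i\hat\varphi}$. From $\dot z_j=i\nu z_j+i\partial_{\bar z_j}V$ and (3),
$$|dZ_j/dx|\lesssim D^{-2},\qquad |d\bar Z_j/dx|\lesssim D^{-1}(J^3+D)^{-1}.$$
For $x\le0$ this gives $|Z_j|\lesssim1/D$ and $|\bar Z_j|\lesssim\ln J/(m^2D)$. Hence $|z|\lesssim\ln J/(mD)$, and
$$\Gamma+\int^x\rho^{-3}|z|\,dx\lesssim\rho^{-3}\ln J\qquad(x\le0).\tag{8}$$
For all $x$ it gives $|Z_j|\lesssim1/\ln J$ and $|\bar Z_j|\lesssim J^{-3}\ln J$. Hence $|z|=o(1)$, and
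$$\Gamma+\int\rho^{-3}|z|\,dx\lesssim J^{-3}\ln J,\qquad \int D^{-2}|z|\,dx\lesssim J^{-3/2}\ln J.\tag{9}$$

*Oscillatory integrals.* By (2) we need the integrals $\int(R^0)^{-3}e^{-ip\varphi}e^{ij\lambda}dt'$ along the whole unperturbed line, with $p=0$ or $1$. For $j<0$, moving the line to $\mathrm{Im}\,s=-y_*$ shows that they are $\tilde O(W)$. For $(j,p)=(2,0)$ and $(1,1)$, moving it to the real axis gives $e^{ij\theta}I_j$, where
$$I_j=\int_{-\infty}^{\infty}\frac{e^{ijt'}dt'}{q^3(1+i\tau)^5(1-i\tau)}=\Big(\frac{4\sqrt\pi}{3}+o(1)\Big)j^{3/2}q^{-3}b^{5/2}W^j.\tag{10}$$
To obtain (10), wrap the contour around the upper cut and apply Watson's lemma, using $(1+i\tau)^2\sim(\sigma+it')/b$ at its tip. Since $q^{-3}b^{5/2}\asymp J^{3/2}$, we have $|e^{2i\theta}I_2|\lesssim J^{-5/2}$. When $\mathrm{Im}\,\theta=-y_*$, we have $|e^{i\theta}I_1|\asymp J^{-1/2}$.

*Energy.* From $\dot E=h'\partial_\lambda V$,
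$$\frac{dE}{dx}=\mathrm{const}\cdot(R^0)^{-3}\frac{dt'}{ds}\sin2\lambda+O\big(\rho^{-3}(\kappa+|z|)\big).$$
For $x\le0$, integration by parts bounds the integral of the first term by $O(\rho^{-3})$. For $x>0$, write it as the integral over the whole line minus two tails, which gives $O(\rho^{-3}+J^{-5/2})$. The integral of $\rho^{-3}\kappa$ is $O(L^2\rho^{-3}/J)$ for $x\le0$, and $O(L^2J^{-5/2})$ in total. With (8) and (9), this improves the first bound in (5). The continuity argument is complete.

*The final eccentricity.* In the equation for $Z_1$, replace all quantities by their unperturbed values and extend the integral to the whole line. By (7) and (9) the error is $O(J^{-0.9})$. By (2) and (10) the result is a non-zero constant times $e^{i\theta}I_1$, up to $\tilde O(W)$. At the end $\hat\varphi=\pi+o(1)$ and $\bar Z_1=O(J^{-3}\ln J)$. This proves (4). ∎

The leading term (10), with $j=1$, is the induced eccentricity that Heggie and Rasio [17] found by first-order perturbation theory. Lemma 2 supplies the control of the error.

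In the coordinates of Lemma 1, let $\Sigma^\pm$ be the sections $R=R_1$, $\pm P>0$ of the energy level. On them we use $(\theta,E,z)$ with $\theta=\lambda\mp S$. The symplectic form is $d\Lambda\wedge d\theta+\Omega_z$, where $\Omega_z=\sum d|z_j|^2\wedge d\arg z_j$. Let
$$\Pi:\Sigma^-\to\Sigma^+,\qquad(\theta,E,z)\mapsto(\theta^+,E^+,z^+)$$
be the exact passage through pericentre.

**Lemma 3.** *For real data with $|E|,|z|\le R_1^{-3}$, the first derivatives of $\Pi$ are $\tilde O(1)$, and*
$$\partial_\theta\theta^+=1+\tilde O(W),\qquad \partial_\theta z^+=\tilde O(W),\qquad \partial_zE^+=\tilde O(|z|+W),\tag{11}$$
$$z^+=M_\Pi z+\tilde O(W+|z|^3+|E||z|),\tag{12}$$
$$E^+=E+B\cos(\theta-\theta_0)+\tilde O\big(W(W+|z|^3+|E||z|)\big).\tag{13}$$
*Formula (13) may be differentiated once in $\theta$. Here $Be^{i\theta_0}$ is a real-linear function of $z_1$, with $B\asymp J^{3/2}W|z_1|$. The matrix $M_\Pi$ acts separately on the two $z_j$-planes, with determinants $1+\tilde O(W)$.*

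*Proof.* We construct a holomorphic approximation to $\Pi$ for $|\mathrm{Re}\,\theta|\le10$, $|\mathrm{Im}\,\theta|\le y_*$ and $|E|,|z|\le2R_1^{-3}$. Throughout, $P$ is determined by the energy.

1. Follow the averaged flow from $\Sigma^-$, where $\lambda=\theta-S$, to $\lambda=-S$, and apply $\Phi$.
2. Follow the exact flow while $\lambda$ increases by $2S$.
3. Apply $\Phi^{-1}$ and follow the averaged flow, in complex time, to $R=R_1$.

On $\Sigma^-$ we have $\hat s=-S+O(SR_1^{-2})=-S+O(1/J)$. Equation (6) holds for the averaged flow as well, so Lemma 2 applies to step 2. Its conclusion places step 3 inside $\mathcal U_1$. That step changes $(z_1,\bar z_1)$ by a relative amount $O(JS/R_1^2)=o(1)$, so (4) survives it.

Each component $F$ of the resulting $(\theta^+-\theta,E^+,z^+,\bar z^+)$ is holomorphic and $\tilde O(1)$. For real data it agrees with the exact one to $O(e^{-cS})$ in $C^1$, by the comparison of flows. Moreover $F(\theta+2\pi)-F(\theta)=O(e^{-cS})$. Indeed, the shift only exchanges the exact and averaged flows on two stretches of length $2\pi$, and the flow between them has derivative $\tilde O(1)$ by Lemma 2 and Cauchy's estimate.

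Apply Cauchy's formula, with kernel $[2\pi(1-e^{i(\theta-\theta')})]^{-1}$, on a rectangle of width $2\pi$ and half-height $y_*$. The vertical sides cancel to $O(e^{-cS})$. Expanding the kernel on the horizontal sides gives, for $|\mathrm{Im}\,\theta|\le1$,
$$F=F_0+F_1e^{i\theta}+F_{-1}e^{-i\theta}+\tilde O(W^2),\qquad F_0=\tilde O(1),\quad F_{\pm1}=\tilde O(W).$$
Here $F_1$ is the mean of $Fe^{-i\theta}$ along the lower side. All terms are holomorphic, so the same bounds hold for derivatives.

Symmetrising the coefficients under the parities does not increase the error. For $\theta^+$ and $E^+$, the coefficient $F_0$ is then even in each $z_j$, while $F_{\pm1}$ is odd in $z_1$ and even in $z_2$. For $z_j^+$, the coefficient $F_0$ is odd in $z_j$ and even in the other variable. This gives (11) and (12). Symplecticity at $z=0$ gives the determinants.

The passage preserves $\oint(\Lambda\,d\theta+\sum\mathrm{Im}\,\bar z_jdz_j)$ around each circle of constant $(E,z)$. On the image, $\Lambda^+$, $\theta^+-\theta$ and $z^+$ are constant up to $\tilde O(W)$ in $C^1$. So the mean of $\Lambda^+-\Lambda$ is $\tilde O(W^2)$, and hence so is that of $E^+-E$. This proves (13) except for the size of $B$.

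At $E=z=0$, formula (4) and reality give
$$z_1^+=p_+e^{i\theta}+p_-e^{-i\theta}+\tilde O(W^2),\qquad |p_+|\asymp J^{3/2}W,\quad p_-=o(|p_+|).$$
A vector $\xi$ in the $z_1$-plane is symplectically orthogonal to $\partial_\theta$. The same holds for their images, so
$$\partial_\xi\Lambda^+=\Omega_z(\partial_\theta z^+,M_\Pi\xi)+\tilde O(W^2).$$
Finally, use Lemma 1 with $R_0=q/2$ and compare flows. Along the passage $\int\nu\,dt=2\pi+o(1)$ and $\int R^{-3}dt=o(1)$, so $M_\Pi=1+o(1)$. Hence $B\asymp J^{3/2}W|z_1|$. ∎

## The return of the third body

**Lemma 4.** *For $n^{-5}\le-E\le n^{-2}$ and small $|z|$, the excursion from $\Sigma^+$ to $\Sigma^-$ agrees to $O(e^{-cS})$ in $C^1$ with a map*
$$(\theta,E,z)\mapsto(\theta+\Theta(E,z),\ E,\ Y(E,z)).$$
*The function $Y$ is odd in $z$, and is holomorphic and bounded for $|E|<c/R_1$, $|z|<c$. In the sector $|\arg(-E)|<\frac12$ of this domain, $\Theta$ is holomorphic and*
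$$\Theta=c_1(-E)^{-3/2}\big(1+\tilde O(|E|)\big),\qquad c_1>0.\tag{14}$$
*The same statements hold with $\omega$ times the flight time in place of $\Theta$.*

*Let $M=\partial_zY(0,0)\,M_\Pi$. On each $z_j$-plane there is a norm, within a factor $1+o(1)$ of the Euclidean one, which $M$ preserves up to a factor $1+\tilde O(W)$.*

*Proof.* The comparison of flows applies with $R_{\max}\lesssim n^5$, so it suffices to study the averaged flow. Since $\bar V$ is holomorphic in $1/R$ at infinity, the energy equation has a holomorphic solution
$$k/R=(P^2/2\mu-E)\big(1+O(J^2/|R|)\big),$$
which remains regular at $1/R=0$. Take $P$ as the independent variable, with $\dot P=-kR^{-2}(1+O(J^2/|R|))$. Then $dz/dP=O(J|z|)$ is also regular at $1/R=0$. The range of $P$ is $O(R_1^{-1/2})=o(1/J)$, which proves the claims about $Y$.

Similarly,
$$\frac{d\lambda}{dP}=-\frac{h'k}{(P^2/2\mu-E)^2}+O\Big(\frac{J^2}{|P^2/2\mu-E|}\Big).$$
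Extending the integral of the main term to the real line costs $O(S)$. The error term integrates to $O(J^2|E|^{-1/2})$. This gives (14), and $dt/dP$ is treated in the same way.

To compute $M$, use the averaged flow with $R_0=q/2$, at a cost $O(e^{-cJ^3})$. Its orbit $E=z=0$ is a closed curve in the $(1/R,P)$-plane. With $\varphi=\int\nu\,dt$ as time, this is the harmonic oscillator of Binet's equation with a relative perturbation $O(J^{-4})$. Its period is $2\pi+O(J^{-4})$, and $2q/R=1+\cos\varphi+O(J^{-4})$. To first order in $z$,
$$\frac{dz_j}{d\varphi}=iz_j+\frac{i\mu}{GR}\,\partial_{\bar z_j}\langle v\rangle+O(J^{-6}|z|).$$
The terms $z_j^2$ and $\bar z_j^2$ in $\langle v\rangle$ do not contribute at first order, because $\int_0^{2\pi}(1+\cos\varphi)e^{\pm2i\varphi}d\varphi=0$. So on the $z_j$-plane
$$M=1+\frac{i\pi\mu v_j}{qG}+O(J^{-4}).$$
The middle term has size $\asymp J^{-3}$ and dominates the error. This block is therefore conjugate, by a matrix $1+O(1/J)$, to a multiple of a rotation. Since $\partial_zY(0,0)$ is symplectic, the block has determinant $1+\tilde O(W)$. This proves the last claim. ∎

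## A random walk towards escape

We now fix the scales
$$\zeta=n^{-0.52},\qquad \beta=n^{-1.02},\qquad w=J^{3/2}W\zeta=n^{-2.52+o(1)}.$$
Here $\zeta$ is the size of the eccentricity and $w$ is the size of one energy kick. We work in the box
$$\mathcal B=\{|E|\le4\sqrt n\,w,\ \ |z_1|\ge\zeta/2,\ \ |z|\le3\zeta\}\subset\Sigma^-.$$
A prime denotes the next return to $\Sigma^-$.

By Lemmas 3 and 4, $z'=Mz+\tilde O(\zeta^3)$. The errors accumulated in $Cn$ returns are $\tilde O(n\zeta^3)=o(\zeta)$. Thus an orbit that starts with
$$-2\sqrt n\,w\le E\le-\sqrt n\,w,\qquad \zeta\le|z_1|\le2\zeta,\qquad |z_2|\le\zeta\tag{15}$$
cannot violate the conditions on $z$ during $Cn$ returns to which the lemmas apply.

Put $g=w^{-1}\partial_\theta E^+$. Call a passage *regular* if $|g|\ge\beta$ and $|E^+|\ge\beta^2w$. Call a curve *flat* if it is a graph over $\theta$ with
$$|dE/d\theta|\le n^{-5},\qquad |dz/d\theta|\le n^{-3.4}.$$
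Lengths of flat curves are measured in $\theta$.

Let $\gamma\subset\mathcal B$ be flat and of length at most $2\pi$, with energy $E_\gamma$ at its left end. By (11) and (13), there are constants $B_\gamma\asymp1$ and $\theta_\gamma$ such that along $\gamma$
$$\frac{E^+-E_\gamma}{w}=B_\gamma\cos(\theta-\theta_\gamma)+o(\beta),\qquad \frac1w\frac{dE^+}{d\theta}=g+o(\beta)=-B_\gamma\sin(\theta-\theta_\gamma)+o(\beta).\tag{16}$$

Now suppose that $|g|\ge\beta/4$ and $E^+\le-\beta^2w/2$. Apply Cauchy's estimate to (14), and use $|E^+|\le n^{-2.02+o(1)}$. This gives
$$\frac{d\theta'}{d\theta}=\tfrac32c_1w|E^+|^{-5/2}\big(g+o(\beta)\big),\qquad \Big|\frac{d\theta'}{d\theta}\Big|\ge n^{5/2}|g|\ge n^{1.4}.\tag{17}$$
The dependence of $\Theta$ on $z$ adds only $\tilde O(|E^+|W/w)=o(\beta)$ inside the bracket. The image is again flat, because
$$|dE'/d\theta'|\lesssim|E^+|^{5/2}\le n^{-5.05+o(1)},\qquad |dz'/d\theta'|\le\tilde O(W)/(n^{5/2}\beta)=n^{-3.48+o(1)}.$$
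The derivative of the return time along $\gamma$ is $O(|d\theta'/d\theta|)$.

Call a point satisfying (15) *good* if its orbit makes regular passages numbered $0,\dots,N$, starting each in $\mathcal B$, with $cn\le N\le Cn$, and leaves the last with $E^+>0$.

**Lemma 5.** *For suitable $c$ and $C$, at least one tenth of every circle of constant $(E,z)$ in (15) is good.*

*Proof.* Put the uniform probability on a flat curve $\gamma\subset\mathcal B$ of length $2\pi$. By (16), we can remove a set of measure $O(\beta)$ and retain a bounded number of intervals of regular passages, on each of which $E^+$ is monotone and of one sign. Where $E^+>0$, we record $E^+$ and stop.

Cut the other intervals into pieces whose images have length $2\pi$. By (17), the leftover ends have measure $O(n^{-1.4})$. A piece on which $|g|\asymp\varsigma$ has length $O(n^{-5/2}/\varsigma)=o(\beta)$. On it the relative variation of $E^+$ is $O(|E^+|^{3/2})$, so that of $d\theta'/d\theta$ is $O(\beta/\varsigma)$. Discarding this proportion of the piece's mass makes the image measure exactly uniform. The total mass discarded is
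$$O(\beta)+O\Big(\int_{|g|\ge\beta}\frac{\beta\,d\theta}{|g|}\Big)=O(\beta\ln n).$$

Repeating this decomposition defines a Markov chain of flat curves. Its retained mass is at every stage a sub-measure of the original one. Record the energy $E_\gamma$ of each curve. Stop when the recorded energy leaves $[-3\sqrt n\,w,0]$, or when the mass is discarded, in which case the increment is taken to be zero.

By (16), each increment is $O(w)$, with conditional mean $O(w\beta\ln n)$ and conditional variance $\asymp w^2$. During $Cn$ steps the discarded mass is $o(1)$, and the recorded energy differs from a martingale by $o(w)$. Three standard estimates now apply.

- By Doob's inequality, the probability of leaving the interval within $cn$ steps is at most $1/10$, if $c$ is small.
- By the second moment, the expected number of steps before stopping, capped at $Cn$, is $O(n)$ with a constant independent of $C$. So the probability of still running after $Cn$ steps is at most $1/10$, if $C$ is large.
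- By optional stopping, the probability of leaving at the lower end is at most $2/3+o(1)$.

The remaining mass exceeds $1/10$ and consists of good points. ∎

## Irreversibility of virialised triples

We now prove the theorem.

**Every good orbit has a virialised initial state.** Follow a good point backward to $R\approx C_1/\zeta$, far inside its apocentre. There $e\asymp\zeta$ and
$$U-\tfrac12=\tfrac12e\cos l+O(\zeta^2+1/R),\qquad \dot U=O(\zeta).$$
For a large constant $C_1$, the function $U-\frac12$ changes sign during one binary period. We take one of its zeros as time $0$. It precedes passage $0$ by $O(\zeta^{-3/2})=O(n^{0.78})$.

**The triple dissolves.** After the last passage $E\ge\beta^2w\ge n^{-4.56}$. The remainder in Lemma 1 is integrable along a receding orbit. So $E$ stays above half this value, $z$ stays small, and the third body escapes. Its two-body energy is $E+O(R^{-3})$, which is positive for all $R\ge n^2$.

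Thus $T$ lies between the start of the last passage and the time when $R=n^2$. Each earlier excursion lasts $O((\beta^2w)^{-3/2})=O(n^{6.84})$, so $T\le n^{7.9}$.

**The triple cannot be reversed.** Let $p_0,\dots,p_N$ be its crossings of $\Sigma^-$. The reversed orbit has crossings $\tilde p_j=\iota\,\Pi(p_{N-j})$ and obeys the same return map. Since $\Pi$ is symplectic, the entry $\partial\Lambda^+/\partial\theta$ of $D\Pi$ and the corresponding entry of $D\Pi^{-1}$ differ only in sign. The reversed passages $0,\dots,N-1$ therefore have $|g|\ge(1-o(1))\beta$ and $E^+\le-(1-o(1))\beta^2w$.

Start with an arc of constant $(E,z)$ through $\tilde p_0$, of half-length $n^{-3}$. By (16), the hypotheses of (17) hold on the whole arc. Its image is flat and contains an arc of the same half-length about $\tilde p_1$. Continue in this way up to $\tilde p_{N-4}$.

From there on $E^+\asymp-\sqrt n\,w$, so only the condition on $g$ limits the length. We may take half-lengths $n^{-1.6}$, $n^{-1.1}$ and $\pi$ at $\tilde p_{N-3}$, $\tilde p_{N-2}$ and $\tilde p_{N-1}$.

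Pull the last arc back to $\tilde p_0$. This gives a connected family of reversed orbits, containing ours, whose initial arc has length at most $2\pi n^{-1.4(N-1)}$. Transporting the family to time $T$ enlarges distances by at most $e^{CS}$, by Gronwall's inequality during the passage and the comparison of flows after it. This bound includes the ignorable rotation angle, which follows by quadrature. Since $S\asymp(\ln n)^{1.05}$ and $N\ge cn$, the whole family lies within $e^{-n}$ of the true state at time $T$.

The times at which its members reach the last arc differ by at most a constant times the sum of the arc lengths, which is $O(1)$. On the last arc, $E^+$ covers an interval of length $\asymp w$. By (14), the next flight times cover an interval longer than $n^2$. By continuity, some member reaches $\Sigma^-$ a time exactly $n$ before or after our orbit reaches $\tilde p_N$.

Our orbit arrives at its initial positions $O(n^{0.78})$ after $\tilde p_N$, with $R\asymp n^{0.52}$. At that moment the chosen member is a time $\asymp n$ away from pericentre, on an excursion lasting at least $n^3$. It therefore has $R\asymp n^{2/3}$ and misses by far more than one unit.

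The tangent to the family grows by at least $n^{1.4(N-1)}$ between $\tilde p_0$ and $\tilde p_{N-1}$. Passing from these sections to the fixed times $T$ and $0$ costs at most a factor $e^{CS}$. Hence also $\mathcal A\ge e^n$, and the triple is $e^{-n}$-irreversible.

**The probability.** The Liouville flux through $\Sigma^-$, integrated over orientations, is a constant multiple of $J\,dJ\,d\theta\,d\Lambda\,d^2z_1\,d^2z_2$. By Lemma 5, the good points carry a flux $\gtrsim\sqrt n\,w\,\zeta^4\ge n^{-4.1}$ per unit of $J$. For $J'\in[J,J+\delta]$ we have $n\le n(J')\le n^{1+o(1)}$. So the good orbits in this window have total flux at least $n^{-4.1-o(1)}$. They are all $e^{-n}$-irreversible and dissolve before time $n^8$.

The flux through the virial surface is
$$|\dot U|\,\delta(U-\tfrac12)\,\delta(H+\tfrac14)\,d^6\mathbf x\,d^6\mathbf v\ \propto\ |\dot U|\,|\mathbf x|^6\,d\hat{\mathbf x}\,d\hat{\mathbf v}.$$
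The flow preserves flux and maps our initial states onto the good points. At these states $|\dot U||\mathbf x|^6\lesssim\zeta^{-5}=n^{2.6}$. Their measure on $S^5\times S^5$ is therefore at least $n^{-6.7-o(1)}$. The density of the ensemble is bounded below, so their probability exceeds $n^{-7}$ for large $J$. This proves the theorem. ∎

## The price of reversing time

Under a power law, a fixed number of extra digits always halves the irreversible fraction, and a fraction $f$ is reached with $O(\ln1/f)$ digits. By (1), the virialised ensemble needs at least of order $f^{-1/7}$ digits. Among dissolving triples, $\ln\mathcal A$ has an infinite seventh moment, whereas a power law would make all its moments finite.

The theorem is asymptotic. We have not estimated how small $\epsilon$ must be, and we do not claim that the exponent 7 is optimal. The result does not contradict the fits of [1–3] over their measured range. Those samples were confined to narrow windows of angular momentum up to $J\simeq0.19$, while (1) concerns the ensemble without that cut. The experiments also stop when the escape conditions are first met. In our triples the two-body energy changes sign many times before the escape becomes permanent, so that test would stop them early.

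Whether the power law eventually fails within the single windows $J=0$ and $J\simeq0.19$ remains open. For virialised triples as a whole, it fails for every positive index.
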